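\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4}

\newcommand{\statement}[2]{\par\smallskip\noindent\textbf{#1.}\ {\itshape #2}\par\smallskip}
\newcommand{\eop}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Pulling weakly self-attracting polymers from a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a self-avoiding walk with nearest-neighbour contact
attraction, tethered to an attractive wall and pulled at its free end.
Simulations indicate that at high temperature any force, however small,
stretches the polymer. Existing proofs of this require the
self-attraction to be absent. We prove it on the simple cubic and square
lattices for an explicit range of attraction that does \emph{not} depend
on the force, with a power-law lower bound on the extension. The critical
force is therefore exactly zero above a finite temperature, for
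\emph{every} ratio of surface attraction to self-attraction. For weak
self-attraction we also show that the free energy exists, that it is the
larger of the adsorbed and stretched free energies, and that forced
desorption is a single first-order transition. The proofs rest on a
geometric lemma which implies that two parts of the chain repel one
another on average.
\end{abstract}

\maketitle

Single-molecule experiments can record the extension of one polymer
chain as a function of the force applied to it \cite{strick}. The
response distinguishes the phases of the chain. A swollen coil should
acquire an extension proportional to its length under any force
\cite{pincus}, whereas a globule \cite{grassberger} or an adsorbed chain
\cite{orlandini} resists until a critical force is reached.

Krawczyk, Owczarek, Prellberg and Rechnitzer \cite{kopr} brought
self-attraction, surface attraction and force together in one model on
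the cubic lattice, and mapped its phase diagram by simulating chains of
up to 91 monomers. In their diagram the desorbed extended phase is
stretched by any non-zero force, desorption under force is first order,
and a small force leaves the adsorbed phases in place. At low
temperature they found re-entrance and layered states.

Without self-attraction the corresponding diagram is known rigorously.
Janse van Rensburg and Whittington \cite{jvrw} showed that the free
energy is the maximum of an adsorbed and a pulled free energy, and
Guttmann, Jensen and Whittington \cite{gjw} that the transition between
the two is first order. The critical force of the desorbed walk is zero
by results of Ioffe and Velenik \cite{iv} and of Beaton \cite{beaton}.
On the honeycomb lattice a recent preprint also gives the small-force
exponent \cite{honeycomb}. The stretched phase is stable under small
perturbations of the interaction \cite{iv}, but that argument works
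about a fixed non-zero force, and so does not decide whether a given
attraction produces a small positive critical force.

The difficulty with attraction is that cutting a walk in two destroys
contacts, so the usual submultiplicative inequality is lost. For this
reason the classical results on the free energy \cite{tesi,vrbova} cover
attracting polygons but only repelling walks. Ueltschi \cite{ueltschi}
showed that excluded volume outweighs a weak contact attraction if the
steps have a smooth distribution of infinite range. Hammond and Helmuth
\cite{hh} treated bounded steps and proved that the connective constant
exists, for a model that rewards adjacent parallel \emph{edges} instead
of contacts. Weakly self-avoiding walk with contact attraction has been
analysed in four dimensions \cite{bsw}. None of these three works covers
the model of \cite{kopr}, or includes a force.

Here we prove that excluded volume outweighs weak attraction in that
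model itself, and deduce the weakly attracting part of its phase diagram
in the thermodynamic limit. As in \cite{ueltschi,hh}, we pay for lost
contacts by counting deformations that make the two pieces of a cut walk
intersect. A pair of parallel edges supplies such a deformation directly,
but a contact need not, since other strands may be in the way. The new
ingredient is that, close to every contact, at least one of the
\emph{two} pieces can be deformed.

Let $\omega=(\omega_0,\dots,\omega_n)$ be a self-avoiding walk of
$|\omega|=n$ steps on $\mathbb Z^d$, where $d=3$ or $d=2$ throughout. The
height of a vertex is its last coordinate, and the wall is at height
zero. Let $m_b$ be the number of \emph{contacts}, that is, pairs of
adjacent vertices of $\omega$ not joined by a step. Let $m_s$ be the
number of \emph{visits}, that is, vertices $\omega_i$ with $i\ge1$ in the
wall, and let $h$ be the height of $\omega_n$. The energy is
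$-\varepsilon_bm_b-\varepsilon_sm_s-fh$. With $k_B=1$ put
$\beta_b=\varepsilon_b/T$, $\beta_s=\varepsilon_s/T$ and $\beta_f=f/T$,
all non-negative. The partition function is
\begin{equation}
Z_n(\beta_s,\beta_f)=\sum_\omega e^{\beta_bm_b+\beta_sm_s+\beta_fh},
\end{equation}
summed over the \emph{tethered} $n$-step walks, which start at the origin
and have no negative heights. Dependence on $\beta_b$ is suppressed in
the notation.

Two other sums are needed. The first is $Q_n=\sum e^{\beta_bm_b}$, over
all $n$-step self-avoiding walks from the origin, with no wall. The
second is $b_n(\beta_f)=\sum e^{\beta_bm_b+\beta_fh}$, over
\emph{bridges}, meaning tethered walks that end at their greatest height.
Joining two bridges by a vertical step destroys no contact, so
$b_{n+m+1}\ge b_nb_m$. Hence
\begin{equation}
\lambda(\beta_f)=\lim_{n\to\infty}n^{-1}\log b_n(\beta_f)
\end{equation}
exists, and it is convex. Our first result describes the desorbed
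extended phase. Here $c$ and $C$ are positive absolute constants.

\statement{Theorem 1}{Let $0\le\beta_b\le10^{-6}$.

(a) We have $Q_{n+m}\le32\,Q_nQ_m$. The limit
$\kappa_0=\lim n^{-1}\log Q_n$ exists, and
\begin{equation}
\tfrac1{32}e^{\kappa_0n}\le Q_n\le e^{\kappa_0n+C\sqrt n}.
\label{eq:Q}
\end{equation}

(b) We have $\lambda(0)=\kappa_0$, and for every $\beta_f>0$
\begin{equation}
\lambda(\beta_f)-\kappa_0\ge c\min(\beta_f^{2d},\beta_f).
\label{eq:excess}
\end{equation}

(c) If $\beta_s\le1/150$ the polymer is desorbed at zero force, in the
sense that $n^{-1}\log Z_n(\beta_s,0)\to\kappa_0$. For every $\beta_s$ at
which it is desorbed, and every $\beta_f>0$,
\begin{equation}
h\ge\tfrac c2\min(\beta_f^{2d-1},1)\,n
\label{eq:ballistic}
\end{equation}
except with probability exponentially small in $n$.}

The second result includes the adsorbed phase.

\statement{Theorem 2}{If $\beta_b\le10^{-6}e^{-2\max(\beta_s,\beta_f)}$,
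then $\kappa(\beta_s)=\lim n^{-1}\log Z_n(\beta_s,0)$ exists, and
\begin{equation}
\lim_{n\to\infty}n^{-1}\log Z_n(\beta_s,\beta_f)
=\max\{\kappa(\beta_s),\lambda(\beta_f)\}.
\label{eq:max}
\end{equation}}

In the proofs we write $\beta,s,t$ for $\beta_b,\beta_s,\beta_f$.
Distance means lattice ($\ell^1$) distance.

We begin with the geometry. Cut $\omega$ at a vertex $\omega_j$ into the
pieces $\omega^{(1)}=(\omega_0,\dots,\omega_j)$ and
$\omega^{(2)}=(\omega_j,\dots,\omega_n)$. Call $\omega_0$, $\omega_j$ and
$\omega_n$ \emph{special}. Colour the other vertices of $\omega^{(1)}$
red and the other vertices of $\omega^{(2)}$ blue. A coloured vertex is
\emph{exposed} if it has a neighbour of the opposite colour.

A red \emph{move} takes place on a unit square containing no special
vertex, and is of one of two kinds. In a \emph{bump}, one side of the
square is a red step, neither of the other two corners is red, and at
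least one of them is blue; the step is replaced by the other three sides.
In a \emph{flip}, two sides are consecutive red steps and the fourth
corner is blue; these steps are replaced by the other two sides. Blue
moves are defined by exchanging the colours. A move leaves each piece
self-avoiding, but makes the two pieces intersect.

\statement{Lemma 1}{Let $v_0$ be an exposed vertex at distance at least
$5$ from the special vertices. Then there is a move, red or blue, whose
square has a corner within distance $2$ of $v_0$.}

\emph{Proof.} Suppose there is none. Every vertex used below is within
distance $4$ of $v_0$, and so is not special. For a coloured vertex $v$,
let $D(v)$ be the set of unit vectors $u$ such that $v+u$ has the colour
opposite to that of $v$.

Let $v$ be exposed and within distance $2$ of $v_0$, and let $u\in D(v)$.
Neither of the two steps at $v+u$ leads to $v$, and at most one leads to
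$v+2u$. So at least one leads to a vertex $v+u+w$ with $w\perp u$. For
each such step draw an arrow $u\to w$, and consider the square with
corners $v$, $v+u$, $v+u+w$ and $v+w$. It admits no bump, so $v+w$ has
the colour of $v+u$, and $w\in D(v)$. It admits no flip, so $v+w$ and
$v+u+w$ are not joined by a step, and there is no arrow $w\to u$.

The arrows thus form a directed graph on the non-empty set $D(v)$, with
an arrow leaving every element and with no cycle of length one or two.
Therefore
\begin{equation}
|D(v)|\ge3.
\label{eq:three}
\end{equation}
Two neighbours of $v$ are joined to it by steps, so $|D(v)|\le2d-2$. This
is a contradiction if $d=2$. For $d=3$ we make two further observations
about such a vertex $v$.

(i) If there is an arrow $u\to w$, then $v+w$ is exposed and
$|D(v+w)|\le3$. Indeed, three of its six neighbours share its colour: the
two joined to it by steps, and $v+u+w$.

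(ii) If $|D(v)|=3$, there are at most three arrows, and so they form a
directed triangle. Every $u\in D(v)$ is then the head of an arrow. It is
also the tail of exactly one, so the second step at $v+u$ leads to
$v+2u$.

Now choose an arrow $u\to w$ at $v_0$ and put $v_1=v_0+w$. By (i) and
\eqref{eq:three}, $|D(v_1)|=3$. Let $a\in D(v_1)$ and $v_2=v_1+a$. By
(ii) at $v_1$, the direction $a$ is the head of an arrow, so
$|D(v_2)|=3$ by (i) and \eqref{eq:three}. Apply (ii) at $v_2$ to the
direction $-a\in D(v_2)$. It shows that a step joins $v_1$ to $v_1-a$.
This holds for all three choices of $a$, so three steps meet at $v_1$,
which is impossible.\eop

We next turn the lemma into an inequality. Suppose that, for some
$\sigma\ge0$,
\begin{equation}
\beta\le10^{-6}e^{-2\sigma},\quad s\le\sigma,\quad
\tfrac1{10}e^{-\sigma}\le z\le1,
\label{eq:range}
\end{equation}
and give a walk the weight $W(\omega)=z^{|\omega|}e^{\beta m_b+sm_s}$.
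When there is no wall we take $s=0$.

Moves on vertex-disjoint squares can be made simultaneously. We call the
result $(\eta_1,\eta_2)$ of any such set of moves, possibly empty, a
\emph{deformation} of $(\omega^{(1)},\omega^{(2)})$. It has three
properties.

(P1) Each $\eta_i$ is self-avoiding, has the same first and last vertices
as $\omega^{(i)}$, and is at least as long.

(P2) Each $\eta_i$ lies in every slab or half-space, parallel to the
wall, that contains $\omega$. This is because at least three corners of
the square of a move belong to $\omega$.

(P3) Each new vertex of $\eta_i$ is adjacent to a non-special vertex of
$\omega^{(i)}$.

\statement{Lemma 2}{Assume \eqref{eq:range}. Let $\mathcal F$ be a set of
self-avoiding walks, each with one chosen cut vertex, and let
$\mathcal F^*$ be the set of all their deformations. Then
\begin{equation}
\sum_{\omega\in\mathcal F}W(\omega)\le
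2\sum_{(\eta_1,\eta_2)\in\mathcal F^*}W(\eta_1)W(\eta_2).
\label{eq:cut}
\end{equation}}

\emph{Proof.} For each $\omega$ fix a maximal set $\mathcal M(\omega)$ of
moves on vertex-disjoint squares, and let $k$ be its size. The square of
any move meets one of these $k$ squares. By Lemma 1, every exposed vertex
is therefore within distance $4$ of one of them or of a special vertex.
In $\mathbb Z^3$ there are $220$ sites within distance $4$ of a unit
square and $129$ within distance $4$ of a site, and in $\mathbb Z^2$
there are fewer. So at most $220k+387$ vertices are exposed.

Let $M$ be the number of contacts of $\omega$ that belong to neither
piece. A coloured vertex has at most four contacts, and $\omega_0$ and
$\omega_n$ have at most five each. Hence
$M\le2(220k+387)+10=440k+784$.

A bump adds two steps and destroys no contact or visit of its piece. A
flip keeps the length and destroys at most four contacts and one visit.
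So each move multiplies the product of the weights of the pieces by at
least
\[
\rho=\min(z^2,e^{-4\beta-s})\ge e^{-2\sigma}/100 .
\]
By \eqref{eq:range}, $e^{440\beta}\le1+880\beta\le1+\rho/6$ and
$e^{784\beta}\le2$. Write $(\eta_1^S,\eta_2^S)$ for the deformation made
by $S\subseteq\mathcal M(\omega)$. Then
\begin{align}
W(\omega)&=e^{\beta M}W(\omega^{(1)})W(\omega^{(2)})\nonumber\\
&\le2(1+\rho/6)^kW(\omega^{(1)})W(\omega^{(2)})\nonumber\\
&\le2\sum_{S\subseteq\mathcal M(\omega)}6^{-|S|}W(\eta_1^S)W(\eta_2^S).
\label{eq:expand}
\end{align}
It remains to show that $\sum6^{-|S|}\le1$, where the sum is over all
$(\omega,S)$ that give one fixed pair $(\eta_1,\eta_2)$.

Let $I$ be the set of vertices common to $\eta_1$ and $\eta_2$, other
than the cut vertex. Every vertex of $I$ was inserted by a move of $S$.
Conversely, every move of $S$ inserts a vertex of the other piece, and no
other move removes that vertex, since the squares are disjoint. Thus $I$
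is empty exactly when $S$ is.

If $I$ is not empty, take its lexicographically first vertex. The move
that inserted it is determined by naming the piece and saying whether the
vertex is the new corner of a flip, the first new vertex of a bump, or
the second. This is one of six choices. Undoing the move leaves the
deformation made by the rest of $S$, and we repeat until $I$ is empty.

In this way $(\omega,S)$ is encoded by a word of length $|S|$ in six
letters, from which it can be recovered. No such word is a proper prefix
of another, because the current pair determines when to stop. An infinite
sequence of uniformly random letters therefore begins with at most one of
these words, so $\sum6^{-|S|}\le1$. Summing \eqref{eq:expand} over
$\omega$ gives \eqref{eq:cut}.\eop

By (P1), any non-negative factor depending only on $h$ may be included on
both sides of \eqref{eq:cut}.

Let us first apply Lemma 2 at zero force. Let $Z_n^y$ be the sum of
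$e^{\beta m_b+sm_s}$ over $n$-step walks in the half-space that start at
a given vertex of height $y$, and put $Z_n^*=\sup_yZ_n^y$. A step can be
added in at most six ways and creates at most five contacts and one
visit. Since $6e^{5\beta}<7$, this gives $Z_{n+1}^y\le7e^sZ_n^y$. At
$z=e^{-\sigma}/10$ it follows that
\begin{equation}
\sum_{n'\ge n}z^{n'}Z_{n'}^y\le4z^nZ_n^y ,
\label{eq:tail}
\end{equation}
and the same holds for $Q_n$. Cut each walk of $n+m$ steps at $\omega_n$.
Lemma 2, (P1), (P2) and \eqref{eq:tail} give
\begin{equation}
Z_{n+m}^y\le32\,Z_n^yZ_m^*,\qquad Q_{n+m}\le32\,Q_nQ_m .
\label{eq:sub}
\end{equation}
The second inequality needs only $\sigma=0$. Fekete's lemma, applied to
$32Q_n$, gives the existence of $\kappa_0$ and the lower bound in
\eqref{eq:Q}. In particular $\chi(z)=\sum_nQ_nz^n$ is finite for
$z<z_c=e^{-\kappa_0}$ and \emph{diverges} as $z\uparrow z_c$. Note that
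$1/7<z_c\le1$.

To bring in the force, we bound $\chi$ in terms of bridges. We follow the
decomposition of Hammersley and Welsh \cite{hw}, in generating-function
form as in \cite{hutchcroft}, and use Lemma 2 at each cut. Take $s=0$.
Let $B_L$ be the total weight of bridges with $h=L$. For $g\ge0$ let
$H(g)$ be the sum of $We^{gh}$ over tethered walks, and $G(g)$ the same
sum over all walks from the origin. Thus $G(0)=\chi(z)$.

Cut a tethered walk at its first highest vertex, of height $L\ge h$. By
(P1) and (P2), $\eta_1$ is a bridge of height $L$, and $\eta_2$ is a
reflected translate of a tethered walk. Similarly, cut an arbitrary walk
at its first lowest vertex. Then $\eta_2$ and the reverse of $\eta_1$ are
translates of tethered walks, and $\eta_2$ rises by at least $h$. Under
\eqref{eq:range} we obtain
\begin{align}
H(g)&\le2H(0)\sum_{L\ge0}B_Le^{gL},\label{eq:Hg}\\
G(g)&\le2H(0)H(g).\label{eq:Gg}
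\end{align}

\statement{Lemma 3}{If $\beta\le10^{-6}$ and $1/10\le z\le1$, then
$H(0)\le\exp\bigl(33\sum_{L\ge0}B_L\bigr)$.}

\emph{Proof.} Let $U_L$ be the total weight of tethered walks with all
heights at most $L$. For $L\ge1$ let $A_L$ be the weight of those that
end at height $L-1$. We first show that $A_L\le16B_L$, by turning each
such walk into a bridge. Let $x$ be the site directly above its last
vertex $\omega_n$.

If $x$ is not on the walk, append it. This map is injective, and these
walks contribute at most $z^{-1}B_L\le10B_L$. If $x=\omega_{n-1}$, delete
the last step. These walks contribute at most $e^{5\beta}B_L\le2B_L$. If
$x=\omega_i$ with $i\le n-2$, use the backbite rearrangement
\cite{mansfield}
\[
(\omega_0,\dots,\omega_i,\omega_n,\omega_{n-1},\dots,\omega_{i+1}).
\]
It has the same vertices and length, and hence the same weight. Its last
vertex is a neighbour of $x$ other than $\omega_n$, so it has height $L$.
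The map can be inverted once $x$ is chosen among the at most four
horizontal neighbours of the new last vertex. These walks contribute at
most $4B_L$, which proves the claim.

Now consider a walk counted by $U_L$ that is not a bridge of height $L$
but does reach that height. Cut it at its last vertex of height at least
$L-1$. That vertex has height exactly $L-1$, and all later vertices have
height at most $L-2$. By (P1) and (P2), $\eta_1$ is counted by $A_L$. By
(P2) and (P3), $\eta_2$ has heights in $[0,L-1]$ and starts at the top of
this slab, so after reflection and translation it is counted by
$U_{L-1}$. Since $U_{L-1}\ge1$,
\[
U_L\le U_{L-1}+B_L+2A_LU_{L-1}\le(1+33B_L)U_{L-1}.
\]
Finally $U_0=B_0$ and $U_L\uparrow H(0)$.\eop

\emph{Proof of Theorem 1(a,b).} Take $\sigma=0$, fix $0<t\le1/4$, and put
$z_t=e^{-\lambda(t)}$. Since $e^{tn}\le b_n(t)\le(7e^t)^n$, we have
$1/10\le z_t\le1$. Joining $r$ bridges of height $L$ by vertical steps
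gives a bridge of height $r(L+1)-1$. This operation is injective and
destroys no contact. For $z<z_t$ the series $\sum_nb_n(t)z^n$ converges,
and hence so does $\sum_r(zB_Le^{t(L+1)})^r$. Letting $z\uparrow z_t$, we
find that at $z=z_t$
\[
B_L\le10e^{-t(L+1)},\qquad
\sum_{L\ge0}B_Le^{gL}\le\frac{10}{t-g}
\]
for $0\le g<t$. Lemma 3, \eqref{eq:Hg} and \eqref{eq:Gg} now give, at
$z=z_t$ and for $0\le g\le t/2$,
\begin{equation}
G(g)\le\frac{80}{t}\,e^{660/t}\le e^{740/t}.
\label{eq:G}
\end{equation}

In particular $\chi(z_t)$ is finite. Since $\chi$ diverges at $z_c$, this
proves $\lambda(t)>\kappa_0$. We also have $\lambda(0)\le\kappa_0$ and
$\lambda(t)\le\lambda(0)+t$, so letting $t\to0$ gives
$\lambda(0)=\kappa_0$. Moreover
$Q_n\le z_t^{-n}\chi(z_t)\le e^{(\kappa_0+t)n+740/t}$. The choice
$t=1/(4\sqrt n)$ completes the proof of (a).

For the size of the gap we use a finite-volume argument of Simon--Lieb
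type \cite{simonlieb}. For an integer $R\ge1$, let $\phi(z)$ be the total
weight of walks from the origin that stay in the box
$\|x\|_\infty\le R$ and end on its boundary. It is a polynomial with
non-negative coefficients and degree less than $N=(2R+1)^d$. Cut each
walk that reaches the boundary at its first vertex there. By (P3),
$\eta_1$ stays in the box. So for $1/10\le z<z_c$,
\[
\chi(z)\le p(z)+2\phi(z)\chi(z),
\]
where the polynomial $p$ counts the walks that never reach the boundary.
Dividing by $\chi(z)$ and letting $z\uparrow z_c$ gives
$\phi(z_c)\ge1/2$.

Choose $R=\lceil1500/t^2\rceil$. By lattice symmetry and \eqref{eq:G},
\[
\phi(z_t)\le2d\,e^{-tR/2}G(t/2)\le6e^{-10/t}<\frac1{2e}.
\]
But $\phi(z_c)\le(z_c/z_t)^N\phi(z_t)$, and therefore
\[
\lambda(t)-\kappa_0=\log(z_c/z_t)\ge1/N\ge(t^2/3001)^d .
\]
For $t>1/4$, convexity gives
$\lambda(t)-\kappa_0\ge4t\,[\lambda(1/4)-\kappa_0]$. This proves
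\eqref{eq:excess}.\eop

\emph{Proof of Theorem 1(c).} We push steps through the wall, in the
spirit of \cite{htw}. A vertex of a tethered walk that lies in the wall,
and is not an end of the walk, belongs to a step in the wall. A run of
$r\ge2$ consecutive wall vertices contains
$\lfloor r/2\rfloor\ge r/3$ vertex-disjoint steps. So we can fix at least
$(m_s-1)/3$ vertex-disjoint steps in the wall.

Replace any subset of them by three-step detours through height $-1$. The
result is self-avoiding, has lost no contact, and determines both the
original walk and the subset. Hence
\[
\sum_{\omega\ \mathrm{tethered}}z^{|\omega|}e^{\beta m_b}
(1+z^2)^{(m_s-1)/3}\le\chi(z).
\]
For $1/7\le z<z_c$ we have $\frac13\log(1+z^2)\ge1/150$. So if
$s\le1/150$, the series $\sum_nZ_n(s,0)z^n$ converges for all $z<z_c$.
Together with $Z_n(s,0)\ge b_n(0)$ and $\lambda(0)=\kappa_0$, this shows
that the polymer is desorbed.

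For any desorbed $s$, any $t>0$ and any $v>0$, the probability that
$h\le vn$ is at most
\[
e^{tvn}Z_n(s,0)/b_n(t)=e^{-n[\lambda(t)-\kappa_0-tv]+o(n)} .
\]
Now \eqref{eq:ballistic} follows from \eqref{eq:excess}.\eop

\emph{Proof of Theorem 2.} Take $\sigma=\max(s,t)$. We treat the force
alone, then the wall alone, and then both.

Let $e^{-\sigma}/10\le z<e^{-\lambda(t)}$. This interval is not empty,
because $\lambda(t)\le\sigma+\log7$. For such $z$ both $H(0)\le\chi(z)$
and $\sum_LB_Le^{tL}=\sum_nb_n(t)z^n$ are finite. By \eqref{eq:Hg}, so is
$H(t)=\sum_nZ_n(0,t)z^n$. As $Z_n(0,t)\ge b_n(t)$, it follows that
$n^{-1}\log Z_n(0,t)\to\lambda(t)$.

Next write $Z_n=Z_n(s,0)=Z_n^0$. By \eqref{eq:sub}, the limit
$\kappa=\lim n^{-1}\log Z_n^*$ exists, and $\kappa\le\sigma+\log7$. Since
$b_n(0)\le Z_n\le Z_n^*$, we have $\kappa\ge\kappa_0$, and if
$\kappa=\kappa_0$ then $n^{-1}\log Z_n\to\kappa$.

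Suppose instead that $\kappa>\kappa_0$. A walk counted by $Z_n^y$ either
misses the wall or can be cut at its first vertex in the wall. In the
second case $\eta_2$ and the reverse of $\eta_1$ are translates of
tethered walks, and reversal changes $m_s$ by at most one. Lemma 2 and
\eqref{eq:tail}, used for each cut time $i$, give
\[
Z_n^*\le Q_n+32e^s\sum_{i=0}^nZ_iZ_{n-i}.
\]
Take $n=2m$. The term $Q_n$ is negligible, so for some $i\ge m$ we have
$Z_iZ_{n-i}\ge e^{2\kappa m-o(m)}$. By \eqref{eq:sub},
\[
Z_iZ_{n-i}\le32\,Z_mZ^*_{i-m}Z^*_{n-i}\le Z_me^{\kappa m+o(m)}.
\]
Thus $m^{-1}\log Z_m\to\kappa$ in this case too, and $\kappa(s)$ exists.

Finally, $Z_n(s,t)\ge\max\{Z_n(s,0),Z_n(0,t)\}$, which gives the lower
bound in \eqref{eq:max}. For the upper bound put
$\mathcal Z(s,t)=\sum_nZ_n(s,t)z^n$. Walks with $h\le1$ contribute at
most $e^t\mathcal Z(s,0)$. Cut every other walk at its last vertex of
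height $1$. Then $\eta_1$ is tethered. By (P3), $\eta_2$ stays at heights
at least $1$, so it has no visits and is a translate of a tethered walk.
Hence
\[
\mathcal Z(s,t)\le e^t\mathcal Z(s,0)\,[1+2\mathcal Z(0,t)].
\]
The right side is finite on the non-empty interval
$e^{-\sigma}/10\le z<e^{-\max\{\kappa(s),\lambda(t)\}}$. This gives the
upper bound.\eop

We can now describe how an adsorbed polymer leaves the wall. Fix $s$ and
let $\beta\le10^{-6}e^{-2s-6}$, so that Theorem 2 applies for
$t\le s+3$. Suppose that $\kappa(s)>\kappa_0$. This is certainly so for
$s\ge2$, since $\kappa(s)\ge s$ and $\kappa_0<\log7$. By convexity and
\eqref{eq:excess}, $\lambda$ is strictly increasing, and it is continuous
with $\lambda(t)\ge t$. So $\lambda(t_c)=\kappa(s)$ has a unique solution
$t_c$, and $0<t_c<s+2$.

For $t<t_c$ the free energy does not depend on the force. The probability
that $h\ge\epsilon n$ is at most
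$e^{-(t_c-t)\epsilon n}Z_n(s,t_c)/Z_n(s,t)$, so $h/n\to0$ in probability.
For $t_c<t\le s+3$, the probability that $h\le vn$ is at most
$e^{(t-t_c)vn}Z_n(s,t_c)/Z_n(s,t)$. By convexity of $\lambda$, this is
exponentially small whenever
\begin{equation}
v<[\kappa(s)-\kappa_0]/t_c .
\label{eq:jump}
\end{equation}
For the same $t$, choose $0<\delta<1$ with
$\kappa(s)+\delta<\lambda(t)$. Since
$\kappa(s+\delta)\le\kappa(s)+\delta$, Theorem 2 gives
$Z_n(s+\delta,t)/Z_n(s,t)=e^{o(n)}$, and Markov's inequality shows that
$m_s/n\to0$ in probability. The extension per monomer therefore jumps at
$t_c$ by at least the right side of \eqref{eq:jump}, and no positive
fraction of the chain remains on the wall above it. Desorption is a
single first-order transition.

Let us return to the force--temperature diagram of \cite{kopr}, in which
$\varepsilon_s=\alpha$ and $\varepsilon_b=1-\alpha$. Define
$f_c(T,\alpha)$ as the infimum of the forces $f>0$ for which
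$\liminf\langle h\rangle/n>0$. Theorem 1 gives, for every
$0\le\alpha\le1$,
\begin{equation}
f_c(T,\alpha)=0\quad\text{if }\ T\ge\max\{10^6(1-\alpha),150\alpha\}.
\end{equation}
The region of zero critical force seen in the simulations thus survives
the thermodynamic limit at every ratio of the two attractions.

In summary, a weak contact attraction on the cubic or square lattice
leaves a desorbed polymer stretchable by any force, and an adsorbed one is
pulled off in a single first-order step. The threshold $10^{-6}$ has not
been optimised and lies far below the numerical collapse point, which is
near $\beta_b=0.27$ in three dimensions. The exponent $2d$ in
\eqref{eq:excess} is also not expected to be sharp, since scaling
predicts $1/\nu$, with $\nu$ the size exponent \cite{pincus}. The method
does not reach the layering and re-entrance found in \cite{kopr} at low
temperature.

\end{document}
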